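\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\Ai}{\operatorname{Ai}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\allowdisplaybreaks

\begin{document}

\begin{center}
{\bf\Large The Order of Total Positivity\\[4pt] of the Boros-Moll Polynomials}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract.} The $2$-log-concavity of the Boros-Moll polynomial $P_m$ amounts to the positivity of the contiguous $3\times3$ minors of the Toeplitz matrix of its coefficients. Let $r(m)$ be the largest $r$ such that all minors of this matrix of order at most $r$ are nonnegative. We prove that
\[
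r(m)=\kappa m^{1/2}+\kappa_1m^{1/6}+O(1),
\]
where $\kappa\approx1.8415$ and $\kappa_1\approx3.605$ are given explicitly by a complex zero of a quartic integral. We also show that for $2\le k\le r(m)-O(1)$ the contiguous $k\times k$ minors are the coefficients of a polynomial with only simple negative zeros, so that they form an infinitely log-concave sequence. This extends the recent theorem of Xie and Zhang, which is the case $k=2$, to all but a bounded number of the possible orders.

\section{Introduction}

Our aim is to extend the $2$-log-concavity of the Boros-Moll polynomials to Toeplitz minors of higher order, and to find the order at which positivity stops. Let $f(z)=\sum f_iz^i$ be a real power series, with $f_i=0$ for $i<0$. The operator $\mathcal L$ sends $\{f_i\}$ to $\{f_i^2-f_{i-1}f_{i+1}\}$. A nonnegative sequence is $k$-log-concave if its first $k$ images under $\mathcal L$ are nonnegative, and it is infinitely log-concave if all of them are. It is a P\'olya frequency sequence of order $r$ if all minors of order at most $r$ of the Toeplitz matrix $(f_{a-b})_{a,b\ge0}$ are nonnegative, see \cite{Karlin}. We write
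\[
D_k(i;f)=\det(f_{i+a-b})_{0\le a,b\le k-1},\qquad D_0(i;f)=1,
\]
for the contiguous minors. They satisfy the Desnanot-Jacobi identity
\begin{equation}\label{DJ}
D_{k+1}(i;f)D_{k-1}(i;f)=D_k(i;f)^2-D_k(i-1;f)D_k(i+1;f).
\end{equation}

Boros and Moll \cite{BM2001,BMbook} showed that for $a>-1$,
\begin{equation}\label{quartic}
\int_0^\infty\frac{dx}{(x^4+2ax^2+1)^{m+1}}=\frac{\pi P_m(a)}{2^{m+3/2}(a+1)^{m+1/2}},
\end{equation}
where
\begin{equation}\label{Pm}
P_m(z)=\sum_{i=0}^md_i(m)z^i=2^{-2m}\sum_{l=0}^m2^l\binom{2m-2l}{m-l}\binom{m+l}{l}(1+z)^l .
\end{equation}
Put $D_k(i)=D_k(i;P_m)$ and
\[
T_{m,k}(x)=\sum_{i=0}^mD_k(i)x^i .
\]
Let $r(m)$ be the largest $r$ for which $\{d_i(m)\}$ is a P\'olya frequency sequence of order $r$. For $m\ge2$ the polynomial $P_m$ has nonreal zeros \cite{BM1999}, so $r(m)$ is finite by the theorem of Aissen, Schoenberg and Whitney \cite{ASW}.

The known log-concavity results concern the cases $k=2$ and $k=3$. Kauers and Paule \cite{KP} proved that $\{d_i(m)\}$ is log-concave. Chen and Xia \cite{CX} proved that it is $2$-log-concave. By \eqref{DJ}, the second image of $\{d_i(m)\}$ under $\mathcal L$ is $\{d_i(m)D_3(i)\}$. Their theorem therefore says exactly that $D_3(i)>0$, and it gives $r(m)\ge3$. Chen, Dou and Yang \cite{CDY} obtained the $3$-log-concavity. Recently Xie and Zhang \cite{XZ} proved that $T_{m,2}$ has only simple negative zeros for every $m\ge1$, which confirms a conjecture of Chen, Yang and Zhang \cite{CYZ}. Br\"and\'en \cite{Br} had shown that $\mathcal L$ preserves the class of polynomials with positive coefficients and only real zeros, so this settled the infinite log-concavity conjecture of Boros and Moll. A second proof of that conjecture is due to Xie, Zhang and Zhang \cite{XZZ}. The generating polynomials of the minors $D_k(i;f)$ were considered by Fisk \cite{Fisk} for real-rooted $f$, a class that does not contain $P_m$. We know of no earlier result on the growth of $r(m)$, or on the zeros of $T_{m,k}$ for $k\ge3$.

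Our results are stated in terms of the entire function
\begin{equation}\label{Phi}
\Phi(w)=\sqrt{\frac8\pi}\int_0^\infty e^{-x^4-2wx^2}dx=\frac1{\sqrt\pi}\int_0^\infty t^{-1/2}e^{-t^2/4-wt}dt .
\end{equation}
Define
\[
\kappa=\min\Big\{\frac{|w|-\Re w}2:\ \Phi(w)=0\Big\}.
\]
A zero in the upper half-plane that attains this minimum will be called \emph{critical}. Let $w_0$ be the critical zero of least argument, and let $\theta_0=\frac12\arg w_0$. Let $-\mathfrak a=-2.3381\ldots$ be the largest zero of the Airy function $\Ai$. Set
\begin{equation}\label{K}
K(m)=\kappa m^{1/2}+\kappa_1m^{1/6},\qquad
\kappa_1=\mathfrak a\cos\frac{\theta_0}3\,\Big(\frac{\kappa}{\cos\theta_0}\Big)^{1/3}.
\end{equation}
Numerically, $w_0\approx-1.4926+1.6030\sqrt{-1}$, $\kappa\approx1.8415$ and $\kappa_1\approx3.605$. These decimals are not used in any proof.

\begin{thm}\label{main}
As $m\to\infty$, we have $r(m)=\kappa m^{1/2}+\kappa_1m^{1/6}+O(1)$.
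\end{thm}

By Lemma \ref{fekete} below, Theorem \ref{main} follows from the next two theorems.

\begin{thm}\label{lower}
There is an absolute constant $C$ such that for $1\le k\le K(m)-C$ the sequence $\{D_k(i)\}_{0\le i\le m}$ is positive and strictly log-concave.
\end{thm}

\begin{thm}\label{upper}
There is an absolute constant $C$ such that for all large $m$ the Toeplitz matrix of $P_m$ has a negative minor of order at most $K(m)+C$.
\end{thm}

In the range of Theorem \ref{lower} much more than log-concavity is true.

\begin{thm}\label{real}
There is an absolute constant $C$ such that for $2\le k\le K(m)-C$ the polynomial $T_{m,k}$ has only simple negative zeros. Consequently, $\{D_k(i)\}_{0\le i\le m}$ is infinitely log-concave.
\end{thm}

The case $k=2$ is the theorem of Xie and Zhang, and we prove the cases $k\ge3$. The range of $k$ is best possible apart from the value of $C$, as we show at the end of the paper. We have not computed the constants $C$, so the theorems give no new information for any specified small $m$.

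\section{How to find the threshold $K(m)$}

In this section we compare $D_k(i)$ with the corresponding minor of $(1+z)^m$. The quotient is a determinant that extends to complex values of $i$, and we show that it varies slowly as long as a certain region contains no zero of $\Phi$. This explains the constant $\kappa$. Holomorphic interpolation in the index $i$ was also used in \cite{XZZ}, for the iterates of $\mathcal L$.

Throughout, $n=\sqrt m$, $\ii=\sqrt{-1}$, and $\|\cdot\|$ is the Euclidean norm or the operator norm. Limits are taken along sequences with $m\to\infty$, the other parameters depending on $m$, and we pass to subsequences freely. An estimate that holds along every sequence in a given range holds uniformly in that range.

We begin with a form of Fekete's criterion and with the basic properties of $\Phi$.

\begin{lem}\label{fekete}
If $D_k(i)>0$ for $1\le k\le r$ and $0\le i\le m$, then $r(m)\ge r$.
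\end{lem}

\begin{proof}
For $I=\{i_1<\dots<i_k\}$, let $[I]$ be the minor of the Toeplitz matrix with rows $I$ and columns $0,\dots,k-1$. It vanishes if $i_k>m+k-1$. We claim that it is positive otherwise, for $k\le r$. For an interval $I$ this is the hypothesis. If $I$ is not an interval, choose $j\notin I$ with $i_1<j<i_k$, and let $I'=I\setminus\{i_1,i_k\}$. The Pl\"ucker relation
\[
[I]\,[I'\cup\{j\}]=[I'\cup\{i_1,j\}]\,[I'\cup\{i_k\}]+[I'\cup\{j,i_k\}]\,[I'\cup\{i_1\}]
\]
proves the claim by induction on $k$ and on $i_k-i_1$. By the Jacobi-Trudi formula and the Littlewood-Richardson rule \cite[Chapter I]{Mac}, every minor of order $k$ is a nonnegative combination of the minors $[I]$ with $|I|=k$.
\end{proof}

\begin{lem}\label{zeros}
The function $\Phi$ has zeros. They are simple and nonreal, and they lie in the half-plane $\Re w<0$. If $\Phi(w_*)=0$, then $P_m$ has a zero $z_m$ with $nz_m=w_*+O(1/m)$.
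\end{lem}

\begin{proof}
The order of $\Phi$ is at most $2$, and $\Phi(w)\sim w^{-1/2}$ as $w\to+\infty$. By Hadamard's theorem $\Phi$ has zeros. They are simple because $\Phi''=2w\Phi'+\Phi$, and clearly $\Phi>0$ on the real line. If $\Re w\ge0$ and $\Im w>0$, then $-\Im\Phi(w)$ is the sine transform of a positive, strictly decreasing function, and so it is positive.

Formula \eqref{quartic} extends to $\Re a>-1$. Put $a=w/n$ and replace $x$ by $m^{-1/4}x$. The integral becomes $m^{-1/4}$ times
\[
\int_0^\infty\Big(1+\frac{x^4+2wx^2}m\Big)^{-m-1}dx=\sqrt{\pi/8}\;\Phi(w)+O(1/m),
\]
locally uniformly in $w$. Rouch\'e's theorem gives the last assertion.
\end{proof}

In particular, $\kappa$ is well defined and positive, and there are finitely many critical zeros.

We next derive the determinant formula. By MacMahon's product formula, $D_k(i;(1+z)^m)=N_k(i)$, where
\[
N_k(s)=\prod_{a=0}^{k-1}\frac{a!\,(m+a)!}{\Gamma(s+a+1)\Gamma(m-s+a+1)} .
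\]
Note that
\begin{equation}\label{Nratio}
\frac{N_k(s-1)N_k(s+1)}{N_k(s)^2}=\frac{s(m-s)}{(s+k)(m-s+k)} .
\end{equation}
For $s\in\mathbb C$, $0\le l<m$ and $0\le a<k$, put
\[
\mu=m-l+2(k-1-a),\qquad \omega_a=\sqrt a\,\sqrt{a-s-k},
\]
with principal square roots. Define $k\times k$ bidiagonal matrices $L_l$ and $U_l$ by
\begin{align*}
(L_l)_{a,a}&=1, & (L_l)_{a,a-1}&=-\frac{m\,\omega_a}{(\mu+1)(\mu+2)},\\
(U_l)_{a,a}&=\frac{(\mu+a+1-s-k)(\mu+a+1)}{\mu(\mu+1)}, & (U_l)_{a-1,a}&=-\frac{\omega_a}m .
\end{align*}
Let $H_0=I$ and $H_j=L_0L_1\cdots L_{j-1}U_{j-1}\cdots U_1U_0$. To a real polynomial $h(u)=\sum_{j=0}^m\gamma_ju^j$ we attach the matrix
\[
H(s)=\sum_{j=0}^m\gamma_jH_j .
\]

\begin{lem}\label{formula}
The function $\det H(s)$ is a real polynomial in $s$. If $f(z)=(1+z)^mh(1/(1+z))$, then $D_k(i;f)=N_k(i)\det H(i)$ for $0\le i\le m$.
\end{lem}

\begin{proof}
For $\alpha,\beta>-1$, let $p_a^\beta$ be the monic Jacobi polynomials for the weight $W(y)=y^\alpha(1-y)^\beta$ on $[0,1]$. The contiguous relations \cite[\S18.9]{DLMF} read
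\begin{align*}
p_a^\beta&=p_a^{\beta+1}-\frac{a(a+\alpha)}{(2a+\alpha+\beta)(2a+\alpha+\beta+1)}\,p_{a-1}^{\beta+1},\\
(1-y)p_a^{\beta+1}&=\frac{(a+\beta+1)(a+\alpha+\beta+1)}{(2a+\alpha+\beta+1)(2a+\alpha+\beta+2)}\,p_a^\beta-p_{a+1}^\beta .
\end{align*}
With $\beta+l$ in place of $\beta$, they define a lower bidiagonal matrix $L_l'$ and an upper bidiagonal matrix $U_l'$. Multiplication by $(1-y)^j$ has the matrix $L_0'\cdots L_{j-1}'U_{j-1}'\cdots U_0'$ in the basis $\{p_a^\beta\}$. Its leading $k\times k$ block $H_j'$ is the product of the leading blocks of the factors. By orthogonality, $\det\sum_j\gamma_jH_j'$ is the quotient of the Gram determinants of the weights $h(1-y)W(y)$ and $W(y)$ on the polynomials of degree less than $k$.

In the basis $y^a(1-y)^{k-1-a}$, the Gram matrix of $(1-y)^jW(y)/\int_0^1W$ has the entries
\[
\frac{(\alpha+1)_{a+b}\,(\beta+1)_{2k-2-a-b+j}}{(\alpha+\beta+2)_{2k-2+j}} .
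\]
We have thus obtained an identity between rational functions of $\alpha$ and $\beta$. Substitute $\alpha=-i-k$ and $\beta=i-m-k$. No denominator vanishes, and the entries become
\[
\binom{m-j}{i+k-1-a-b}\Big/\binom{m+2k-2}{i+k-1}.
\]
On reversing the rows, we see that the quotient of Gram determinants is $D_k(i;f)/N_k(i)$. Finally, for $\alpha=-s-k$ and $\beta=s-m-k$, a single diagonal conjugation turns the leading blocks of all $L_l'$ and $U_l'$ into $L_l$ and $U_l$. It multiplies the $(a,a-1)$ entries by $m/\omega_a$ and the $(a-1,a)$ entries by $\omega_a/m$. The case $\omega_a=0$ follows by continuity.
\end{proof}

By \eqref{Pm}, $P_m(z)$ is a positive multiple of $(1+z)^mh_m(1/(1+z))$, where
\[
h_m(u)=m^{-1/4}\sum_{j=0}^mc_ju^j,\qquad c_j=c_j^*\prod_{l=0}^{j-1}\frac{2m-2l}{2m-l},\qquad c_j^*=4^{-j}\binom{2j}j .
\]
We write $R_k(s)=\det H(s)$ for this choice of $h$. Thus $D_k(i)=N_k(i)R_k(i)$, up to a positive factor independent of $i$.

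Call a sequence of polynomials $h=\sum_{j\le m}\gamma_ju^j$ \emph{admissible with limit $g$} if
\begin{equation}\label{adm}
\sum_j|\gamma_j|e^{j^2/(8m)}=O(1)\qquad\text{and}\qquad h(e^{-w/n})\to g(w)\quad(w\in\mathbb C).
\end{equation}
The convergence is then locally uniform, by Vitali's theorem. We have
\begin{equation}\label{cj}
c_j\le(j+1)^{-1/2}e^{-j(j-1)/(4m)},
\end{equation}
and $c_j\sim(\pi j)^{-1/2}e^{-j^2/(4m)}$ when $j$ is of order $n$. Hence $h_m$ is admissible with limit $\Phi$.

For $\sigma\in\mathbb C$ and $\lambda\ge0$, define the compact set
\[
\Sigma(\sigma,\lambda)=\big\{\sigma+\lambda-2x+2\sqrt{x(x-\sigma-\lambda)}\,\cos\varphi:\ 0\le x\le\lambda,\ \varphi\in\mathbb R\big\}.
\]
The next lemma treats $s=O(n)$. Its proof is an instance of the method of limit operators \cite{RRS}.

\begin{lem}\label{edge}
Let $h$ be admissible with limit $g$. Let $k\ge1$, $k/n\to\lambda$ and $s/n\to\sigma$. If $g$ has no zero on $\Sigma(\sigma,\lambda)$, then $H(s)$ is invertible for large $m$, and $\|H(s)\|$ and $\|H(s)^{-1}\|$ are bounded.
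\end{lem}

\begin{proof}
Let $E$ be the matrix whose only nonzero entries are $E_{a,a-1}=\omega_a/n$, and let $F=E^T+\operatorname{diag}((s+k-2a)/n)$. Both have bounded norm. For $l\le m/2$,
\[
L_l=I-E/n+O\big((l+n)/n^3\big),\qquad U_l=I-F/n+O\big((l+n)/n^3\big).
\]
So $\|H_j\|\le e^{O(j/n)}$ for $j\le m/2$, and $H_j=e^{-jE/n}e^{-jF/n}+o(1)$ for $j=O(n)$. For every $l$ we have $\|L_l\|\|U_l\|\le(1+O(m^{3/4})/(m-l))^4$, so that $\|H_j\|\le e^{o(m)}$ for all $j$. By \eqref{adm}, the terms with $j>tn$ make a uniformly small contribution to $H=H(s)$ when $t$ is large. Therefore
\begin{equation}\label{series}
H=\sum_{p,q\ge0}\frac{g^{(p+q)}(0)}{p!\,q!}E^pF^q+o(1),
\end{equation}
where the series converges in norm uniformly in $m$. In particular, $\|H\|$ is bounded.

The functions $\sqrt x\sqrt{x-(s+k)/n}$ of $x\ge0$ are equicontinuous on bounded intervals, so we may assume that they converge locally uniformly to a function $\omega(x)$. For $0\le x\le\lambda$ the symbol
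\[
g_x(\varphi)=g\big(\sigma+\lambda-2x+2\omega(x)\cos\varphi\big)
\]
has no zeros. Being even, it has winding number zero. So the Laurent operator on $\ell^2(\mathbb Z)$ with symbol $g_x$ and its compressions to half-lines are invertible \cite[Chapter 1]{BS}. By continuity in $x$, there is $\delta>0$ such that all their inverses have norm at most $1/\delta$.

Suppose that $\|Hv\|\to0$ for some unit vectors $v$. Truncate \eqref{series} to a matrix $H'$ of fixed bandwidth with $\|H-H'\|<\delta/4$ for large $m$. Let $\chi$ run over the coordinate projections onto $\{c,\dots,c+J-1\}\cap\{0,\dots,k-1\}$, $c\in\mathbb Z$. Then $\sum_\chi\|\chi v\|^2=J$. Each entry of $H'$ survives in a bounded number of the commutators $H'\chi-\chi H'$, so
\[
\Big(\sum_\chi\|H'\chi v\|^2\Big)^{1/2}\le\sqrt J\,\|H'v\|+O(1),
\]
uniformly in $J$. For a large fixed $J$ we obtain unit vectors $v'$, each supported on $J$ consecutive indices, with $\|Hv'\|<3\delta/4$.

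We may assume that the position of the support, divided by $n$, tends to some $x$. We may also assume that, seen from this position, the vectors $v'$ and the index sets $\{0,\dots,k-1\}$ converge. By \eqref{series}, the entries of $H$ near the support tend to the Fourier coefficients of $g_x$. The end $a=k-1$ has no effect here, since $E$ is lower triangular and $F$ is upper triangular. By Fatou's lemma, the compression of the Laurent operator to the limiting index set maps a unit vector to a vector of norm at most $3\delta/4$. If $x>0$, that index set is $\mathbb Z$ or a half-line. If $x=0$, the symbol is a constant of modulus at least $\delta$. Both cases contradict the choice of $\delta$.
\end{proof}

For larger $s$ we work near the lens
\[
\mathcal K=\{0,1\}\cup\{y:\ |\arg(y/(1-y))|\le\pi/3\}.
\]
It is convex and lies in the disc $|y-\frac12|\le\frac12$. The law of cosines gives $|y|^2+|y||1-y|+|1-y|^2\le1$ on $\mathcal K$. Hence $|1-y|\le1-|y|/2$ and $|y|+|1-y|\le2/\sqrt3$ there.

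\begin{lem}\label{bulk}
Let $h=h_m$ and $k=O(n)$. If $|s|/n\to\infty$ and the distance from $s$ to $m\mathcal K$ is $o(|s|)$, then $\|(s/n)^{1/2}H(s)-I\|\to0$.
\end{lem}

\begin{proof}
Put $y=s/m$. We must show that $\sum_jc_jH_j=y^{-1/2}(I+o(1))$. For large $m$ we have $|1-y|\le1-|y|/3$ and $|y|+|1-y|\le1.2$. Also, $\omega_a=O(\sqrt{k|s|})$ is both $o(|s|)$ and $O(m^{3/4})$.

We first discard the large $j$. With $x=l/m$,
\[
(1-x)\|L_l\|\|U_l\|\le\big(|1-x-y|+o(1)\big)\big(1+O(m^{7/8})/(m-l)\big)^3 .
\]
The product of the last factors over all $l$ is $e^{o(m)}$. Since $|1-x-y|\le(1-x)|1-y|+x|y|$, the mean of $|1-x-y|$ over $0\le l<j$ is at most $1-0.4j/m+o(1)$. Moreover, $(2m-2l)/(2m-l)\le(1-x)2^x$. The inequality of arithmetic and geometric means now gives
\[
c_j\|H_j\|\le\exp\Big(-\Big(0.4-\frac{\log2}2\Big)\frac{j^2}m+o(m)\Big)\le\exp\Big(-\frac{j^2}{20m}+o(m)\Big).
\]
So there is $j_0=o(m)$ with $\sum_{j>j_0}c_j(\|H_j\|+1)=o(1)$.

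For $l\le j_0$ we have $L_l=I+o(|y|)$ and $U_l=(1-y)I+o(|y|)$, uniformly in $l$. Thus, for $j\le j_0$,
\[
\|H_j-(1-y)^jI\|\le o(|y|)\,j\,(1-|y|/4)^{j-1}.
\]
As $c_j\le c_j^*$ and $\sum c_j^*t^j=(1-t)^{-1/2}$, the total error is $o(|y|^{-1/2})$. Finally, $0\le c_j^*-c_j\le c_j^*j^2/m$, where $c_j=0$ for $j>m$. Therefore
\[
\sum_jc_j(1-y)^j=y^{-1/2}+O\big(|y|^{-5/2}/m\big)=y^{-1/2}(1+o(1)).\qedhere
\]
\end{proof}

\begin{cor}\label{slow}
Let $k/n\to\lambda$, let $s_0$ lie within distance $1$ of $m\mathcal K$, and put $\Lambda=|s_0|+n$. Suppose either that $|s_0|/n\to\infty$, or that $s_0/n\to\sigma$ and $\Phi$ has no zero on $\Sigma(\sigma,\lambda)$. Then there is $\eta>0$ such that, for large $m$ and $|s-s_0|\le\eta\Lambda$,
\[
R_k(s)\ne0,\qquad(\log R_k)'(s)=O(k/\Lambda),\qquad(\log R_k)''(s)=O(k/\Lambda^2).
\]
\end{cor}

\begin{proof}
There is $\eta>0$ such that, for large $m$, the matrix $(\Lambda/n)^{1/2}H(s)$ and its inverse have norm at most $1/\eta$ on $|s-s_0|\le2\eta\Lambda$. Otherwise Lemma \ref{edge} or Lemma \ref{bulk} would fail along a sequence $s=s_0+o(\Lambda)$. So the harmonic function $\log|R_k(s)|+\frac k2\log(\Lambda/n)$ is $O(k)$ on this disc. The interior estimates for its derivatives give the result.
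\end{proof}

We can now see where $\kappa$ comes from. If $\sigma\ge0$, then every $w\in\Sigma(\sigma,\lambda)$ satisfies $|w|\le\sigma+\lambda$ and $\Re w\ge\sigma-\lambda$. Hence
\begin{equation}\label{parabola}
|w|-\Re w\le2\lambda,\qquad\text{with equality only for }w=(\sqrt\sigma\pm\ii\sqrt\lambda)^2 .
\end{equation}
Parabolic regions of this shape also occur in the work of Saff and Varga \cite{SV} on Pad\'e approximants. By \eqref{parabola}, Corollary \ref{slow} applies to every $s_0\in[0,m]$ and every $\lambda\le\kappa$, except when $(\sigma,\lambda)=(\sigma_*,\kappa)$ and $(\sqrt{\sigma_*}+\ii\sqrt\kappa)^2$ is a critical zero. The term $\kappa_1m^{1/6}$ will come from the analysis near these exceptional points.

\section{Proof of Theorem \ref{lower}}

It remains to understand $D_k(i)$ near an exceptional point. The plan is to divide out the two zeros of $P_m$ that cause the difficulty, and to express $D_k(i)$ through the Pad\'e denominators of the quotient. These satisfy a three-term recurrence, which we compare with Airy's equation.

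Fix a critical zero $w_*=\nu e^{2\ii\theta}$, where $\nu>0$ and $0<\theta<\pi/2$. Then $\kappa=\nu\sin^2\theta$ and $\sigma_*=\nu\cos^2\theta$. Let $z_m$ be as in Lemma \ref{zeros}, and put
\[
Q(z)=\frac{P_m(z)}{(z-z_m)(z-\bar z_m)},\qquad\tau_k(i)=D_k(i;Q).
\]
When the minors involved are nonzero, define
\[
\ell_k(i)=\frac{\tau_k(i+1)}{\tau_k(i)},\qquad A_k(i)=\frac{\ell_k(i)-\ell_k(i+1)}{\ell_{k-1}(i)},\qquad B_k(i)=\frac{\ell_k(i)}{\ell_{k-1}(i)} .
\]
Let $q_{i,k}$ be the polynomial of degree at most $k$ with $q_{i,k}(0)=1$ such that the coefficients of $z^{i+1},\dots,z^{i+k}$ in $q_{i,k}Q$ vanish. By Cramer's rule it is unique, and its leading coefficient is $(-1)^k\ell_k(i)$. Put $\psi_{i,k}=q_{i,k}(z_m)$. The first two identities below are classical relations of Frobenius, see \cite{Gragg}.

\begin{lem}\label{pade}
We have
\begin{gather}
\psi_{i+1,k}=\psi_{i,k}+A_k(i)z_m\psi_{i,k-1},\qquad\psi_{i+1,k-1}=\psi_{i,k}+B_k(i)z_m\psi_{i,k-1},\label{frob}\\
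D_k(i+1)\,\Im z_m=-\frac{\tau_k(i)}{\ell_{k+1}(i)}\Im\big(\psi_{i,k+1}\overline{\psi_{i,k}}\big),\label{vert}\\
(B_k(i)-A_k(i))\Im\big(\psi_{i+1,k}\overline{\psi_{i,k}}\big)=-A_k(i)\Im\big(\psi_{i+1,k}\overline{\psi_{i+1,k-1}}\big).\label{hor}
\end{gather}
The same identities hold for any real power series $Q$, with $P_m$ replaced by $(z-z_m)(z-\bar z_m)Q$.
\end{lem}

\begin{proof}
The polynomials $(q_{i+1,k}-q_{i,k})/z$ and $(q_{i+1,k-1}-q_{i,k})/z$ satisfy the linear conditions that define $q_{i,k-1}$, so they are multiples of it. Comparing leading coefficients gives \eqref{frob}. Eliminating $z_m\psi_{i,k-1}$ from \eqref{frob} gives \eqref{hor}.

For \eqref{vert}, consider the linear map that sends a polynomial $q$ of degree at most $k+1$ to the list formed by $q(z_m)$, $q(\bar z_m)$ and the coefficients of $z^{i+1},\dots,z^{i+k}$ in $qQ$. In the basis consisting of $1$, $z$ and $z^b(z-z_m)(z-\bar z_m)$ for $0\le b<k$, its determinant is $-2\ii\,\Im z_m\,D_k(i+1)$. In the basis consisting of $1,z,\dots,z^{k-1}$ and the monic multiples of $q_{i,k}$ and $q_{i,k+1}$, its determinant is
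\[
2\ii\,\frac{\tau_k(i+1)}{\ell_k(i)\ell_{k+1}(i)}\Im\big(\psi_{i,k+1}\overline{\psi_{i,k}}\big).
\]
The change of basis is unitriangular, so the two values agree.
\end{proof}

\begin{lem}\label{AB}
There is $\eta>0$ such that, for large $m$ and uniformly for $|i-\sigma_*n|\le\eta n$ and $1\le k\le(\kappa+\eta)n$, we have $\tau_k(i)>0$, $0<A_k(i)<B_k(i)$, and
\[
\frac{\ell_k(i+1)}{\ell_k(i)}\sim\frac i{i+k},\quad A_k(i)=\frac{mk}{(i+k)^2}\big(1+O(1/n)\big),\quad B_k(i)=\frac m{i+k}\big(1+O(1/n)\big).
\]
\end{lem}

\begin{proof}
Let $u_m=1/(1+z_m)$. Then $Q$ is a positive multiple of $(1+z)^m\tilde h(1/(1+z))$, where
\[
\tilde h(u)=\frac{u^2h_m(u)}{m(u-u_m)(u-\bar u_m)} .
\]
By long division, the coefficient of $u^j$ in $\tilde h$ is at most $m^{-5/4}\sum_{l\ge j}(l+1)c_le^{O(l/n)}$ in modulus. So, by \eqref{cj}, $\tilde h$ is admissible with limit $g(w)=\Phi(w)/((w-w_*)(w-\bar w_*))$. By \eqref{parabola} and Lemma \ref{zeros}, $g$ has no zero on $\Sigma(\sigma_*,\lambda)$ for $\lambda\le\kappa$. Choose $0<\eta<\sigma_*/5$ so that $g$ has no zero on $\Sigma(\sigma,\lambda)$ for $|\sigma-\sigma_*|\le4\eta$ and $\lambda\le\kappa+\eta$.

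Lemma \ref{formula} extends $\tau_k$ to complex arguments, and Lemma \ref{edge} gives $\log|\det H(s)|=O(k)$ on $|s-\sigma_*n|\le4\eta n$. Put $x_k(s)=\tau_k(s-1)\tau_k(s+1)/\tau_k(s)^2$. As in Corollary \ref{slow}, and by \eqref{Nratio}, on $|s-\sigma_*n|\le3\eta n$ we have
\[
x_k(s)=\frac s{s+k}\big(1+O(k/m)\big),\qquad1-x_k(s)=\frac k{s+k}\big(1+O(1/n)\big).
\]
Note that $\ell_k(i+1)/\ell_k(i)=x_k(i+1)$. By \eqref{series} with $k=1$, we have $\tau_1(i)>0$, since $g$ is positive on the real line. Now \eqref{DJ} gives $\tau_k(i)>0$ by induction on $k$. The last error term above is holomorphic, so its derivative is $O(1/m)$ on a smaller disc. Using \eqref{DJ} again, we get
\[
\frac{B_{k+1}(i)}{B_k(i)}=\frac{1-x_k(i+1)}{1-x_k(i)}=\frac{i+k}{i+k+1}\big(1+O(1/m)\big).
\]
Since $B_1(i)=\ell_1(i)=\frac m{i+1}(1+O(1/n))$ and $k=O(n)$, the formula for $B_k(i)$ follows. The rest follows from $A_k(i)=B_k(i)(1-x_k(i+1))$.
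\end{proof}

For fixed $i$, put
\[
y_k=\frac{1-B_k(i)z_m}2,\qquad f_k=\frac{\psi_{i,k}}{y_1\cdots y_k},\qquad V_k=1+\frac{A_k(i)z_m}{y_ky_{k+1}},\qquad\rho_k=\frac{f_{k+1}}{f_k}-1 .
\]
Then $f_0=1$, $\rho_0=1$, and \eqref{frob} yields
\begin{equation}\label{ric}
f_{k+1}-2f_k+f_{k-1}=V_kf_{k-1},\qquad\rho_k=\frac{\rho_{k-1}+V_k}{1+\rho_{k-1}} .
\end{equation}
By Lemma \ref{AB}, $V_k=V(i/n,k/n)+O(1/n)$, where
\[
V(\sigma,\lambda)=1+\frac{4\lambda w_*}{(\sigma+\lambda-w_*)^2} .
\]
At $(\sigma_*,\kappa)$ we find $V=0$, $V_\sigma=\ii e^{-\ii\theta}\sin\theta/\kappa$ and $V_\lambda=-e^{-\ii\theta}\cos\theta/\kappa$. Accordingly, put
\[
\xi_k=k-\kappa n-\ii(i-\sigma_*n)\tan\theta,\qquad\epsilon=e^{-\ii\theta/3}\Big(\frac{\cos\theta}{\kappa n}\Big)^{1/3},\qquad Z_k=-\epsilon\xi_k .
\]
Then
\begin{equation}\label{Vk}
V_k=\epsilon^2Z_k+O\big(|\epsilon|^3+|\epsilon^2Z_k|^2\big).
\end{equation}

\begin{lem}\label{airy}
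Let $(i/n,k/n)\to(\sigma_*,\kappa)$ and $k\le\kappa n+O(n^{1/3})$.
\begin{enumerate}
\item[(a)] If $|Z_k|\to\infty$, then $f_k\ne0$ for large $m$, and $\rho_k\to0$.
\item[(b)] If $Z_k$ is bounded, then $(f_k,\,f_{k+1}-f_k)$ is a nonzero multiple of
\[
\big(\Ai(Z_k)+O(|\epsilon|),\ -\epsilon\Ai'(Z_k)+O(|\epsilon|^2)\big).
\]
\end{enumerate}
\end{lem}

\begin{proof}
We follow \eqref{ric} through three ranges of the index $j\le k$. Let $\eta'>0$ be a small constant, and let $j_0=\lfloor(\kappa-\eta')n\rfloor$.

\emph{Range 1: $j\le j_0$.} For $\lambda>0$, the number $V(\sigma,\lambda)$ is real only if $\sigma+\lambda=\nu$. So $V(i/n,j/n)$ stays in a compact subset of $\mathbb C\setminus(-\infty,0]$. The map $\rho\mapsto(\rho+V)/(1+\rho)$ has the fixed point $\sqrt V$ with multiplier $(1-\sqrt V)/(1+\sqrt V)$, whose modulus is bounded away from $1$ from below. Also $\rho_0=\sqrt{V(i/n,0)}$, and $V$ changes by $O(1/n)$ in each step. By induction, $\rho_j=\sqrt{V(i/n,j/n)}+O(1/n)$.

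\emph{Range 2: $j\ge j_0$, as long as $|Z_j|\ge M$,} where $M$ is a large constant. Put $\delta=\pi/4-\theta/2$. As $\Re\xi_j\le O(n^{1/3})$, we have $|\arg(-\xi_j)|\le\pi/2+\delta$. It follows that
\[
|\arg Z_j|\le3\pi/4,\qquad|\arg(\epsilon\sqrt{Z_j})|\le(\pi-\delta)/2 .
\]
In this sector the function $u=-\Ai'/\Ai$ satisfies $u(Z)=\sqrt Z(1+O(|Z|^{-3/2}))$, $u'=u^2-Z$ and $u''=O(1)$, see \cite[\S9.7]{DLMF}. Put
\[
\rho_j^*=\epsilon u(Z_j),\qquad t_j=|\epsilon\sqrt{Z_j}|=O(\sqrt{\eta'}).
\]
Then $|\rho_j^*|\le2t_j$ and $\Re\rho_j^*\ge ct_j$, where $c>0$ depends only on $\theta$. Since $Z_j=Z_{j-1}-\epsilon$, Taylor's formula gives
\[
\rho_j^*-\rho_{j-1}^*=\epsilon^2Z_{j-1}-(\rho_{j-1}^*)^2+O(|\epsilon|^3).
\]
By \eqref{Vk} and $|\epsilon|\le t_{j-1}$, we obtain
\[
\Big|\frac{\rho_{j-1}^*+V_j}{1+\rho_{j-1}^*}-\rho_j^*\Big|\le C_0t_{j-1}^3,
\]
with $C_0$ independent of small $\eta'$ and large $M$. Let $C_1=2C_0/c$. We claim that
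\begin{equation}\label{claim}
|\rho_j-\rho_j^*|\le C_1t_j^2 .
\end{equation}
At $j=j_0$, the number $t_j$ is of order $\sqrt{\eta'}$ and $|Z_j|\to\infty$. Range 1 then gives $\rho_j-\rho_j^*=O(t_j^3)+o(1)$, and \eqref{claim} holds if $\eta'$ is small. Suppose that \eqref{claim} holds for $j-1$, and write $t=t_{j-1}$. For small $\eta'$,
\[
|\rho_j-\rho_j^*|\le\frac{|1-V_j|\,|\rho_{j-1}-\rho_{j-1}^*|}{|1+\rho_{j-1}|\,|1+\rho_{j-1}^*|}+C_0t^3\le(1-ct)C_1t^2+C_0t^3=C_1t^2\Big(1-\frac{ct}2\Big).
\]
On the other hand, $t_j^2\ge t^2-|\epsilon|^3\ge t^2(1-tM^{-3/2})$. For large $M$ this proves \eqref{claim}. In case (a), Range 2 extends to $j=k$, and $t_k\to0$. This proves (a).

\emph{Range 3.} In case (b), stop Range 2 at $j_1=\lfloor\kappa n-M'n^{1/3}\rfloor<k$, where $M'$ is a large constant. Put $p_j=-(f_{j+1}-f_j)/\epsilon$, and rescale so that $f_{j_1}=\Ai(Z_{j_1})$. By \eqref{claim}, $p_{j_1}=\Ai'(Z_{j_1})+O(|\epsilon|)$. By \eqref{ric} and \eqref{Vk}, for $j_1<j\le k$,
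\[
f_j=f_{j-1}-\epsilon p_{j-1},\qquad p_j=p_{j-1}-\epsilon\big(Z_{j-1}+O(|\epsilon|)\big)f_{j-1}.
\]
This is Euler's scheme with step $-\epsilon$ for the equation $f''=Zf$ on a bounded segment. There are $O(1/|\epsilon|)$ steps, each with error $O(|\epsilon|^2)$. Gronwall's inequality gives (b).
\end{proof}

When $(i/n,k/n)\to(\sigma_*,\kappa)$, we have $y_{k+1}\to y_*$, where
\[
y_*=-\ii e^{\ii\theta}\sin\theta,\qquad1-y_*=e^{\ii\theta}\cos\theta .
\]
Moreover, by \eqref{frob},
\begin{equation}\label{steps}
\frac{\psi_{i,k+1}}{\psi_{i,k}}=y_{k+1}(1+\rho_k),\qquad\frac{\psi_{i+1,k}}{\psi_{i,k}}=1-y_{k+1}+y_{k+1}\rho_k .
\end{equation}

\begin{lem}\label{curv}
Let $k\ge1$, $K(m)-k\to\infty$ and $1\le i\le m-1$. Then $R_k(i)\ne0$ for large $m$, and
\begin{equation}\label{Rratio}
\frac{R_k(i-1)R_k(i+1)}{R_k(i)^2}=1+o\Big(\frac k{i+k}\Big).
\end{equation}
\end{lem}

\begin{proof}
We may assume that $k/n\to\lambda\le\kappa$ and $i/n\to\sigma\le\infty$. If Corollary \ref{slow} applies with $s_0=i$, then the left side of \eqref{Rratio} is $1+O(k/(i+n)^2)$, which suffices. Otherwise $(\sigma,\lambda)=(\sigma_*,\kappa)$ for some critical zero $w_*$, and we use the notation above.

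The zeros of $\Ai$ are simple and lie in $(-\infty,-\mathfrak a]$. They correspond to values of $\xi$ with
\[
\Re\xi\ge\Re(\mathfrak a/\epsilon)=\mathfrak a\cos\frac\theta3\,\Big(\frac{\kappa n}{\cos\theta}\Big)^{1/3}\ge\kappa_1n^{1/3}.
\]
The last inequality holds because $\theta\ge\theta_0$ and the function $\cos^3(\theta/3)/\cos\theta=1/(4-3\sec^2(\theta/3))$ increases on $(0,\pi/2)$. So $Z_k$ is at distance at least $|\epsilon|(K(m)-k)$ from every zero of $\Ai$. If $Z_k$ is bounded, it follows that $|\Ai(Z_k)/\epsilon|\to\infty$. Thus $\rho_k\to0$ in both cases of Lemma \ref{airy}, and this remains true after any bounded shift of $i$.

The two ratios in \eqref{steps} therefore tend to $y_*$ and $1-y_*$. Since $\Im y_*<0$, formula \eqref{vert} shows that $D_k(i)>0$, and that
\[
\frac{D_k(i+1)}{D_k(i)}\sim\ell_k(i-1)\,\frac{\ell_{k+1}(i-1)}{\ell_{k+1}(i)}\,|1-y_*|^2\sim\ell_k(i-1).
\]
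Here we used Lemma \ref{AB} and $i/(i+k)\to\cos^2\theta$. Hence $D_k(i-1)D_k(i+1)/D_k(i)^2\to\cos^2\theta$. The ratio \eqref{Nratio} at $s=i$ has the same limit. As $k/(i+k)\to\sin^2\theta>0$, we obtain \eqref{Rratio}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lower}]
The ratio \eqref{Nratio} at $s=i$ is at most $1-k/(i+k)$. By Lemma \ref{curv}, there is therefore a constant $C$ such that
\[
D_k(i)^2>D_k(i-1)D_k(i+1)\qquad(1\le k\le K(m)-C,\ 1\le i\le m-1).
\]
We have $D_0(i)=1$, $D_1(i)>0$, $D_k(0)=d_0(m)^k$ and $D_k(m)=d_m(m)^k$. Positivity now follows from \eqref{DJ} by induction on $k$.
\end{proof}

\section{Proof of Theorem \ref{upper}}

We keep the notation of Section 3, with $w_*=w_0$. The idea is that the argument of $\psi_{i,k}$ winds once around the point of the $(i,k)$-plane that corresponds to the zero $-\mathfrak a$ of $\Ai$, whereas positivity of the minors forbids any winding.

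\begin{proof}[Proof of Theorem \ref{upper}]
By \eqref{K},
\[
\zeta:=\xi_k-\mathfrak a/\epsilon=k-K(m)-\ii(i-i_m)\tan\theta
\]
for a real number $i_m=\sigma_*n+O(n^{1/3})$, and $Z_k=-\mathfrak a-\epsilon\zeta$. Let $J$ be a large fixed integer, and consider the lattice square
\[
|i-\lfloor i_m\rfloor|\le J,\qquad|k-\lfloor K(m)\rfloor|\le J .
\]
On its boundary, $|\zeta|$ is of order $J$. By Lemma \ref{airy}(b), we have $\rho_k=(1+o(1))/(\zeta+O(1))$ there. The implied constant does not depend on $J$, because $Z_k\to-\mathfrak a$. So for large $m$, \eqref{steps} gives, on the boundary,
\[
\frac{\psi_{i,k+1}}{\psi_{i,k}}=y_*\Big(1+\frac1\zeta+O(J^{-2})\Big),\qquad
\frac{\psi_{i+1,k}}{\psi_{i,k}}=(1-y_*)\Big(1-\frac{\ii\tan\theta}\zeta+O(J^{-2})\Big).
\]
To an oriented lattice edge from $P$ to $P'$ assign the principal argument of $\psi_{P'}/\psi_P$. Let $\Omega$ be the sum of these numbers around the boundary. The contributions of $\arg y_*$ and $\arg(1-y_*)$ cancel between opposite sides. The increments of $\zeta$ in the two directions are $1$ and $-\ii\tan\theta$. Hence
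\[
\Omega=\Im\oint\frac{d\zeta}\zeta+O(1/J)=\pm2\pi+O(1/J).
\]
Fix $J$ so that $\Omega\ne0$ for all large $m$.

Suppose that $r(m)\ge K(m)+J$ for such an $m$. Replace $Q$ by $e^{\delta z}Q$, where $\delta>0$ is so small that we still have $\Omega\ne0$, and still have $\tau_k(i)>0$ and $0<A_k(i)<B_k(i)$ on and next to the square. The Toeplitz matrix of $e^{\delta z}$ has nonnegative minors, so the Cauchy-Binet formula gives
\[
D_k(i;e^{\delta z}P_m)\ge d_0(m)^kD_k(i;e^{\delta z})>0\qquad(k\le r(m),\ i\ge0).
\]
By \eqref{vert}, each edge of the square in the direction of increasing $k$ now carries a number in $(-\pi,0)$. By \eqref{hor}, each edge in the direction of increasing $i$ carries a number in $(0,\pi)$. The sum around a unit cell therefore lies in $(-2\pi,2\pi)$. It is a multiple of $2\pi$, so it is zero. Adding over the cells gives $\Omega=0$, a contradiction. Thus $r(m)<K(m)+J$, and the theorem holds with $C=J+1$.
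\end{proof}

Together with Theorem \ref{lower} and Lemma \ref{fekete}, this proves Theorem \ref{main}.

\section{Proof of Theorem \ref{real}}

We deform $T_{m,k}$ into the corresponding polynomial for $(1+z)^m$, and show that no two zeros collide on the way. Let $k\le K(m)-C$, with $C$ as in Theorem \ref{lower}. For $0\le\vartheta\le1$, put
\[
a_i=N_k(i)R_k(i)^\vartheta,\qquad T^\vartheta(x)=\sum_{i=0}^ma_ix^i .
\]
The sequence $\{a_i\}$ is positive and log-concave, and $T^1$ is a multiple of $T_{m,k}$.

Up to a constant factor, $x^kT^0(x)$ is the coefficientwise product of the polynomials $x^{k-a}(1+x)^{m+2a}$, $0\le a<k$. By the theorem of Mal\'o and Schur \cite[Part V]{PS}, a nonzero coefficientwise product of real-rooted polynomials with nonnegative coefficients is real-rooted. So $T^0$ has only negative zeros.

\begin{lem}\label{double}
If $k\ge3$ and $K(m)-k$ exceeds a suitable absolute constant, then no $T^\vartheta$ has a multiple negative zero.
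\end{lem}

\begin{proof}
Suppose not. Then there is a sequence with $K(m)-k\to\infty$ along which $T^\vartheta$ has a multiple zero $-t$, where $t>0$. Put $G(s)=N_k(s)R_k(s)^\vartheta t^s$. Then
\begin{equation}\label{two}
\sum_{i=0}^m(-1)^iG(i)=\sum_{i=0}^m(-1)^i\,i\,G(i)=0 .
\end{equation}
We may assume that $k$ is constant (Cases 1 and 2) or that $k\to\infty$ (Cases 3 and 4).

Let $k$ be constant. Since $\Sigma(\sigma,0)=\{\sigma\}$ and $\Phi$ has no zero with $\Re w\ge0$, Corollary \ref{slow} shows that
\begin{equation}\label{logder}
R_k(s)\ne0,\qquad(\log R_k)'(s)=O\big(1/(|s|+n)\big),
\end{equation}
uniformly within distance $1$ of $m\mathcal K$. So $G$ is holomorphic there and real on the real axis.

\emph{Case 1: $k$ is constant, and $m^kt$ or $m^k/t$ is bounded.} Suppose that $m^kt$ is bounded. The other case is the same after reversing the coefficients, since $N_k(m-i)=N_k(i)$. By \eqref{logder}, $R_k(j)/R_k(0)=e^{O(j/n)}$. Hence, locally uniformly,
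\[
\frac{T^\vartheta(x/m^k)}{a_0}\to E(x)=\sum_{j\ge0}x^j\prod_{a=0}^{k-1}\frac{a!}{(j+a)!} .
\]
So $E$ has a real zero $x_0\ne0$ of some multiplicity $\mu\ge2$. The same limit with $\vartheta=0$ shows that $x^{k-1}E$ and all its derivatives belong to the Laguerre-P\'olya class. For a function $F$ in this class, not of the form $ce^{bx}$, we have $(F'/F)'<0$ on the real line away from the zeros of $F$. Thus a multiple zero of $F'$ is a zero of $F$. Since $(x^{k-1}E)^{(k)}=E$, the point $x_0$ is a zero of $x^{k-1}E$ of multiplicity $\mu+k$. This is absurd.

\emph{Case 2: $k$ is constant, and both $m^kt$ and $m^k/t$ tend to infinity.} Let $\mathcal C$ be the circular arc from $-\frac12$ to $m+\frac12$ given by
\[
s=(m+1)y-\tfrac12,\qquad\frac y{1-y}=t^{1/k}e^{u+\ii\pi/k},\qquad u\in\mathbb R .
\]
Since $k\ge3$, we have $y\in\mathcal K$. Put $I_j=\int_{\mathcal C}s^jG(s)\,ds/\sin\pi s$. By the residue theorem for $\mathcal C$ and its mirror image, \eqref{two} says that $I_0$ and $I_1$ are real.

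Let $v=ds/du=(m+1)y(1-y)$. Then
\begin{gather*}
|\arg v|\le\pi/3,\qquad|dv/du|\le|v|,\qquad\Im s=|v|\sin(\pi/k),\\
\tfrac12\operatorname{dist}\big(s,\{-\tfrac12,m+\tfrac12\}\big)\le|v|\le\operatorname{dist}\big(s,\{-\tfrac12,m+\tfrac12\}\big).
\end{gather*}
In particular, $\mathcal C$ keeps a fixed distance from the integers. Let $s_0$ and $v_0$ be the values at $u=0$. In the present case $|v_0|\to\infty$, and we may assume that $\arg v_0\to\varphi$.

Apply Stirling's formula in the form $\Gamma(z+\frac12)\sim\sqrt{2\pi}\,z^ze^{-z}$ for $\Re z\ge0$. The integrand of $I_0$ becomes a constant multiple of
\[
e^{S(s)}\chi(s)\frac{R_k(s)^\vartheta}{p(s)p(m-s)},\qquad p(s)=\prod_{a=0}^{k-1}(s+1)_a,
\]
where $\chi$ is bounded, $\chi(s)\to1$ when $|v|\to\infty$, and
\[
S=(m+1)\big[y(\log t+\ii\pi)-ky\log y-k(1-y)\log(1-y)\big].
\]
Note that $dS/ds=-ku$. Let $x|v_0|^{1/2}$ be the signed arc length from $s_0$ to $s$. It is at most $|v_0|(e^{|u|}-1)$ in modulus. Since $\Re v\ge|v|/2$, Bernoulli's inequality gives
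\[
\Re\big(S(s)-S(s_0)\big)\le-\frac k2\int_0^{|x|}|v_0|^{1/2}\log\big(1+x'|v_0|^{-1/2}\big)dx'\le-\int_0^{|x|}\log(1+x')\,dx' .
\]
For fixed $x$ we have $S(s)-S(s_0)\to-ke^{\ii\varphi}x^2/2$.

The quotient of the remaining factors at $s$ and at $s_0$ tends to $1$ for fixed $x$, and it is $O(e^{O(|x|)})$ on all of $\mathcal C$. For $R_k^\vartheta$ both facts follow from \eqref{logder}, as $|v_0|\le\min(|s_0|+1,m+1)$. For $p(s)$, observe that either $|s-s_0|\le|s_0+\frac12|/2$ or $|s_0+\frac12|\le4x^2$. So each linear factor contributes $O(1+x^2)$, and the same holds for $p(m-s)$.

By dominated convergence, $I_0\ne0$ and $I_1/I_0=s_0+O(|v_0|^{1/2})$. Since $\Im s_0=|v_0|\sin(\pi/k)$, this quotient is not real, a contradiction.

\smallskip
Now let $k\to\infty$. Let $i_0$ be an index at which $G(i)$ is largest, and rescale so that $G(i_0)=1$. Put $d=\min(i_0,m-i_0)$.

\emph{Case 3: $k\to\infty$ and $d/k$ is bounded.} Put $u_j=G(i_0+j)\le1$ for $0\le i_0+j\le m$, and $u_j=0$ otherwise. We may assume that every $u_j$ converges and that $d/(d+k)\to q^2$, where $0\le q<1$. By \eqref{Nratio} and \eqref{Rratio}, $u_{j-1}u_{j+1}/u_j^2\to q^2$ for every fixed $j$ with $0\le i_0+j\le m$. By log-concavity, $u_j\le(q^2+o(1))^{|j|/2}$ uniformly for $|j|\ge2$. We may therefore pass to the limit termwise in
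\[
\sum_j(-1)^ju_j=\sum_j(-1)^jju_j=0 .
\]
If $q=0$, we get $u_1\to\frac12$ and $u_{-1}\to\frac12$, which contradicts $u_1u_{-1}\to0$. If $q>0$, then $u_j\to q^{j^2}c^j$ for some $c>0$. So the function
\[
\sum_{j\in\mathbb Z}q^{j^2}x^j=\prod_{j\ge1}(1-q^{2j})(1+q^{2j-1}x)(1+q^{2j-1}/x)
\]
has a multiple zero at $-c$. But all zeros of this product are simple.

\emph{Case 4: $k\to\infty$ and $d/k\to\infty$.} Put $v=i_0(m-i_0)/(km)$. Then $v\to\infty$ and $v=o(d)$. Either $i_0/n\to\infty$ or $k/n\to0$, so Corollary \ref{slow} applies with center $i_0$. Together with $(\log\Gamma)''(z)\sim1/z$, it shows that $F=\log G$ satisfies
\[
F''(s)=-(1+o(1))/v\qquad(|s-i_0|\le20v).
\]
By the choice of $i_0$, the derivative $F'$ vanishes within distance $1$ of $i_0$. Hence $F(s)=-(s-i_0)^2/(2v)+o(v)$ on this disc. By Rouch\'e's theorem, $F'(s_0)=-\ii\pi$ at some point $s_0=i_0+\ii\pi v+o(v)$.

Consider the rectangle with horizontal sides through $s_0$ and $\bar s_0$, and with vertical sides on $\Re s=i_0\pm(\lfloor10v\rfloor+\frac12)$. Let $I_j$ be the integral of $(s-i_0)^jG(s)/\sin\pi s$ over the upper side. There, $1/\sin\pi s=-2\ii e^{\ii\pi s}(1+o(1))$, and Laplace's method gives
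\[
|I_0|=e^{-\pi^2v/2+o(v)},\qquad I_1/I_0=\ii\pi v+o(v).
\]
On the vertical sides, $|G(s)/\sin\pi s|\le e^{-40v}$. By log-concavity, $G(i)\le e^{-4|i-i_0|}$ for the indices $i$ outside the rectangle. So \eqref{two} and the residue theorem give $\Im I_j=O(e^{-30v})=o(|I_0|)$ for $j=0,1$. This is incompatible with $I_1/I_0\sim\ii\pi v$, and the lemma is proved.
\end{proof}

\begin{proof}[Proof of Theorem \ref{real}]
For $k=2$ the statement about zeros is \cite[Theorem 1.1]{XZ}. Let $k\ge3$, and take $C$ large enough for Lemma \ref{double}. The polynomials $T^\vartheta$ have degree $m$ and positive coefficients. The set of $\vartheta$ for which $T^\vartheta$ is real-rooted is closed and contains $0$. By Lemma \ref{double}, such a polynomial has simple zeros, so the set is also open in $[0,1]$. Hence $T_{m,k}$ has only simple negative zeros. The infinite log-concavity follows from Br\"and\'en's theorem \cite{Br}.
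\end{proof}

We end by checking that the range in Theorem \ref{real} is best possible apart from the constant. Suppose that $T_{m,k}$ has only negative zeros for all $2\le k\le r$. By Newton's inequalities, each of these sequences $\{D_k(i)\}$ is positive and strictly log-concave. Then \eqref{DJ} gives $D_{r+1}(i)>0$, and Lemma \ref{fekete} gives $r(m)\ge r+1$. So for $m\ge2$ the conclusion of Theorem \ref{real} fails for some $k$ with $2\le k\le r(m)$. In view of Theorem \ref{main}, the first order at which $T_{m,k}$ has a zero off the negative axis is also $\kappa m^{1/2}+\kappa_1m^{1/6}+O(1)$.

\begin{thebibliography}{99}
\small

\bibitem{ASW} M. Aissen, I. J. Schoenberg and A. M. Whitney, On the generating functions of totally positive sequences I, J. Analyse Math. 2 (1952), 93--103.

\bibitem{BM1999} G. Boros and V. H. Moll, A criterion for unimodality, Electron. J. Combin. 6 (1999), R10.

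\bibitem{BM2001} G. Boros and V. H. Moll, The double square root, Jacobi polynomials and Ramanujan's master theorem, J. Comput. Appl. Math. 130 (2001), 337--344.

\bibitem{BMbook} G. Boros and V. H. Moll, Irresistible Integrals, Cambridge University Press, 2004.

\bibitem{BS} A. B\"ottcher and B. Silbermann, Introduction to Large Truncated Toeplitz Matrices, Springer, 1999.

\bibitem{Br} P. Br\"and\'en, Iterated sequences and the geometry of zeros, J. Reine Angew. Math. 658 (2011), 115--131.

\bibitem{CYZ} H. Z. Q. Chen, A. L. B. Yang and P. B. Zhang, The real-rootedness of generalized Narayana polynomials related to the Boros-Moll polynomials, Rocky Mountain J. Math. 48 (2018), 107--119.

\bibitem{CDY} W. Y. C. Chen, D. Q. J. Dou and A. L. B. Yang, Br\"and\'en's conjectures on the Boros-Moll polynomials, Int. Math. Res. Not. (2013), 4819--4828.

\bibitem{CX} W. Y. C. Chen and E. X. W. Xia, 2-Log-concavity of the Boros-Moll polynomials, arXiv:1010.0416.

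\bibitem{Fisk} S. Fisk, Questions about determinants and polynomials, arXiv:0808.1850.

\bibitem{Gragg} W. B. Gragg, The Pad\'e table and its relation to certain algorithms of numerical analysis, SIAM Rev. 14 (1972), 1--62.

\bibitem{Karlin} S. Karlin, Total Positivity, Vol. I, Stanford University Press, 1968.

\bibitem{KP} M. Kauers and P. Paule, A computer proof of Moll's log-concavity conjecture, Proc. Amer. Math. Soc. 135 (2007), 3847--3856.

\bibitem{Mac} I. G. Macdonald, Symmetric Functions and Hall Polynomials, 2nd ed., Oxford University Press, 1995.

\bibitem{DLMF} F. W. J. Olver et al. (eds.), NIST Handbook of Mathematical Functions, Cambridge University Press, 2010.

\bibitem{PS} G. P\'olya and G. Szeg\H{o}, Problems and Theorems in Analysis II, Springer, 1976.

\bibitem{RRS} V. Rabinovich, S. Roch and B. Silbermann, Limit Operators and Their Applications in Operator Theory, Birkh\"auser, 2004.

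\bibitem{SV} E. B. Saff and R. S. Varga, Zero-free parabolic regions for sequences of polynomials, SIAM J. Math. Anal. 7 (1976), 344--357.

\bibitem{XZZ} M. H. Y. Xie, C. X. T. Zhang and P. B. Zhang, A unified approach to infinite log-concavity of combinatorial sequences, arXiv:2610.12237.

\bibitem{XZ} M. H. Y. Xie and P. B. Zhang, Infinite log-concavity of the Boros-Moll sequences, arXiv:2609.20653.

\end{thebibliography}

\end{document}
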